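\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Abelian quotients of transitive groups]{Sharp bounds on the cardinality of abelian quotients\\ in finite transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{primary 20B35, 20B05; secondary 05D05}
\keywords{permutation groups; abelian quotients; antichains}

\begin{abstract}
We show that an abelian quotient of a transitive permutation group of degree $n\ge2$ has cardinality at most $c^{n/\sqrt{\log_2n}}$ with $c=2^{\sqrt3/2}$, and that $c$ can be lowered to $2^{1/\sqrt{2\pi}}+o(1)$ as $n\to\infty$. Both constants are optimal. When $n$ is a large power of $2$, we determine the maximum exactly.
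\end{abstract}
\maketitle

\section{Introduction}

Kov\'acs and Praeger~\cite{KP} proved that $|G/G'|\le 3^{n/3}$ for every permutation group $G$ of degree $n$, and conjectured that the exponent drops to $O(n/\sqrt{\log_2 n})$ when $G$ is transitive. Aschbacher and Guralnick~\cite{AG} showed that $|G/G'|\le n$ when $G$ is primitive. The conjecture was proved by Lucchini, Sabatini and Spiga~\cite{LSS}, who obtained $|G/G'|\le 4^{n/\sqrt{\log_2n}}$ and left open the problem of finding the best constant. We know of no later improvement of their bound.

The closest related work concerns the minimal number $d(G)$ of generators of a transitive group. Kov\'acs and Newman~\cite{KN} constructed transitive $2$-groups with $d(G)\sim n/\sqrt{2\pi\log_2n}$. Building on~\cite{BKR,LMM}, Tracey~\cite{T1,T2} proved the sharp bound $d(G)\le(\sqrt3/2)n/\sqrt{\log_2n}$. He also conjectured in~\cite{T1} that the best asymptotic constant is smaller than $\sqrt{2/\pi}$. These upper bounds control the rank of $G/G'$, but not its order.

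In this paper we find the best constant for $|G/G'|$, both for all degrees and for large degrees.

\begin{theorem}\label{t:uniform}
If $G$ is a transitive permutation group of degree $n\ge2$, then
$$|G/G'|\le 2^{(\sqrt3/2)\,n/\sqrt{\log_2n}}.$$
The bound is attained when $n=8$.
\end{theorem}

\begin{theorem}\label{t:asymptotic}
If $G$ is a transitive permutation group of degree $n$, then both $\log_2|G/G'|$ and $d(G)$ are at most
$$\frac{n}{\sqrt{2\pi\log_2n}}+O\!\left(\frac{n\log\log n}{\log n}\right)\qquad(n\to\infty).$$
In neither case can $1/\sqrt{2\pi}$ be replaced by a smaller constant.
\end{theorem}

Thus the constant $4$ of~\cite{LSS} becomes $1.8226\ldots$ in general and $1.3185\ldots$ in the limit, and Tracey's conjecture holds. For large powers of $2$ we can remove the error term.

\begin{theorem}\label{t:exact}
For all sufficiently large $k$, the maximum of $|G/G'|$ over the transitive groups $G$ of degree $2^k$ is $2^{f(k)}$, where
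$$f(k):=4\binom{k-3}{\lfloor (k-3)/2\rfloor}+2\lfloor k/2\rfloor-2.$$
\end{theorem}

We have not computed the threshold in Theorem~\ref{t:exact}, and we do not know whether the formula is exact for every $k\ge3$.

As in~\cite{KN,BKR,LMM,T1}, we bound the contribution of each level of a chain of block systems by the size of an antichain. For $2$-groups, adding these bounds gives twice the correct asymptotic constant. The new ingredient is a relation between the antichains at different levels, given in Lemma~\ref{l:words}.

\section{Preliminaries}

Logarithms are to base $2$, groups are finite and act on the right, and $n_p$ is the $p$-part of $n$. We write $G_\ab:=G/G'$ and, for $N\unlhd G$,
$$\kappa_G(N):=\log|N:[N,G]|.$$
If $M\le N$ are normal in $G$, then
\begin{equation}\label{e:sub}
|N:[N,G]|\quad\text{divides}\quad|M:[M,G]|\cdot|N/M:[N/M,G/M]|.
\end{equation}
In particular, if $G$ has orbits $\Omega_1,\dots,\Omega_s$, then
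\begin{equation}\label{e:orbits}
\kappa_G(N)\le\sum_i\kappa_{G^{\Omega_i}}(N_i),
\end{equation}
where $N_i$ is the group induced on $\Omega_i$ by the pointwise stabilizer of $\Omega_1\cup\dots\cup\Omega_{i-1}$ in $N$. Recall also that, in a transitive group of degree $n$, the orbits of a Sylow $p$-subgroup have lengths divisible by $n_p$.

Let $2^{a(R)}$ be the product of the orders of the abelian composition factors of a group $R$.

\begin{lemma}[See~{\cite[Theorems 1 and 3]{AG}}]\label{l:AG}
If $G$ is primitive of degree $n$, then $|G_\ab|\le n$. If $V\ne0$ is a finite $\mathbb F_p$-space and $H\le\mathrm{GL}(V)$ has $O_p(H)=1$, then $|H_\ab|<|V|$.
\end{lemma}

\begin{lemma}[See~{\cite[Theorem 2.10]{Pyber}}]\label{l:Pyber}
If $R$ is primitive of degree $r\ge2$, then $a(R)\le3.244\log r-1.528$, and $R$ has at most $\log r$ non-abelian composition factors.
\end{lemma}

We order $\{0,\dots,p-1\}^j$ coordinatewise, and write $x\vee y$ for the coordinatewise maximum. Let $W_p(j)$ be the size of the largest antichain, and put $\omega_p(j):=W_p(j)/p^j$, which is non-increasing in $j$. By~\cite{BTK}, the poset has a partition into $W_p(j)$ saturated symmetric chains, and $W_p(j)$ is the size of a middle layer. We abbreviate $W_2(j)=\binom j{\lfloor j/2\rfloor}$ to $W(j)$.

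\begin{lemma}[See~\cite{MR}]\label{l:MR}
For $j\ge1$ we have $\omega_p(j)^2\le6/(\pi(p^2-1)j)$, except when $j=2$ and $p\ge5$, in which case $\omega_p(2)=1/p$. In all cases $\omega_p(j)^2\le2/((p^2-1)j)$.
\end{lemma}

We shall also use Hanson's inequality $\mathrm{lcm}(1,\dots,\lambda)<3^\lambda$ from~\cite{Hanson}. Our examples are a variation on those of~\cite{KN}.

\begin{lemma}\label{l:example}
For each $k\ge3$, some transitive group of degree $2^k$ has an elementary abelian quotient of order $2^{f(k)}$.
\end{lemma}
\begin{proof}
Let $h:=2$ if $k$ is odd and $h:=1$ if $k$ is even, so that $m:=k-h-1$ is even. Let $U$ be the space of polynomial functions $\mathbb F_2^m\to\mathbb F_2$ of degree at most $m/2$. Consider the permutations
$$(x,y,z)\mapsto(x+v,\ y+a(x),\ z+b(x)\cdot y+c(x))$$
of $\mathbb F_2^m\times\mathbb F_2^h\times\mathbb F_2$, where $v\in\mathbb F_2^m$, $a,b\in U^h$ and $c$ is any function. They form a transitive group. Translations of $x$ do not change the coefficients of degree $m/2$ of a member of $U$. Hence $v$ and these coefficients of $a$ and $b$ define a homomorphism onto an elementary abelian group of rank $m+2hW(m)=f(k)$.
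\end{proof}

Since $f(3)=4$ and $f(k)\sim2^k/\sqrt{2\pi k}$, it remains to prove the upper bounds in the three theorems.

\section{Transitive $p$-groups}

Let $P$ be a transitive $p$-group of degree $p^k$ on $\Omega$, and let $N\unlhd P$. Choose blocks $\Omega=B_0\supset B_1\supset\dots\supset B_k$ with $|B_j|=p^{k-j}$. Let $P_j$ be the setwise stabilizer of $B_j$, and choose $\sigma_j\in P_{j-1}\setminus P_j$. The $p$ blocks $B_j^{\sigma_j^e}$ partition $B_{j-1}$, and $P_j$ stabilizes each of them because $P_j\unlhd P_{j-1}$.

For a word $x=x_1\cdots x_j$ over $\{0,\dots,p-1\}$, of length $|x|=j$ with $0\le j<k$, put
$$S(x):=\bigcup_{l=1}^j\ \bigcup_{e=1}^{x_l}B_l^{\sigma_l^e}.$$
Let $\cL(N)$ be the set of words $x$ such that some element of $N\cap(P_{|x|}\setminus P_{|x|+1})$ fixes $S(x)$ pointwise, and let
$$\cI:=\cL(N)\setminus\cL([N,P]).$$

\begin{lemma}\label{l:words}
\begin{enumerate}
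\item We have $|N|=p^{|\cL(N)|}$, and hence $|N:[N,P]|=p^{|\cI|}$.
\item Suppose that $a\in\cL(P)$ and $b\,e\,w\in\cL(N)$, where $|a|=|b|$ and $e$ is a non-zero letter. Then every word $v\le(a\vee b)(e-1)w$ lies in $\cL([N,P])$.
\item The words of any given length in $\cI$ form an antichain.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $|x|=j\le k$, put $s_x:=\sigma_j^{-x_j}\cdots\sigma_1^{-x_1}$ and $C_x:=B_j^{s_x}$. If $j<k$, the blocks $C_{xe}$ partition $C_x$. Order the words of length less than $k$ lexicographically, each word preceding its extensions. Let $N_x$ consist of the elements of $N$ that stabilize $C_{ye}$ for every letter $e$ and every $y$ preceding $x$. These subgroups, followed by the trivial group, form a descending series starting at $N$.

An element of $N$ lies in $N_x$ if and only if it stabilizes $C_x$ and fixes pointwise the blocks $C_{x_1\cdots x_{l-1}e}$ with $l\le j$ and $e<x_l$. The union of these blocks is $S(x)^{s_x}$. So $N_x$ is the conjugate by $s_x$ of the pointwise stabilizer of $S(x)$ in $N\cap P_j$, and the next term of the series is obtained on replacing $P_j$ by $P_{j+1}$. The index is $p$ if $x\in\cL(N)$, and $1$ otherwise.

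(2) Let $m:=|a|$ and $j:=|bew|$. Let $g\in P$ and $h\in N$ be elements witnessing $a$ and $bew$. Replacing $g$ by a power, we may assume that $g\in P_{m+1}\sigma_{m+1}$. Then $gh^{-1}g^{-1}$ fixes pointwise the set $S(bew)^{g^{-1}}$, which contains $B_{m+1}$ and $S(b(e-1))$. Therefore
$$u:=h\cdot gh^{-1}g^{-1}\in[N,P]$$
agrees with $h$ on $B_{m+1}$ and fixes $S(b(e-1))$ pointwise. It follows that $u\in P_j\setminus P_{j+1}$ and that $u$ fixes $S(b(e-1)w)$ pointwise. Moreover, $S(a)$ is $h$-invariant and is fixed pointwise by $g$, hence also by $u$. As $S(v)\subseteq S(a)\cup S(b(e-1)w)$, the element $u$ witnesses $v$.

(3) The zero word of length $m$ lies in $\cL(P)$, as witnessed by $\sigma_{m+1}$. Apply (2) with $a$ a zero word.
\end{proof}

When $p=2$, we identify $\{0,1\}^m$ with the power set of $[m]:=\{1,\dots,m\}$, and write $\overline X$ for the family of complements of the members of $X$. A triple $(X,Y,Z)$ of antichains is \emph{non-covering} if $x\cup y\cup z\ne[m]$ for all $x\in X$, $y\in Y$ and $z\in Z$. Given $m$, put
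$$A_u:=\{x\in\{0,1\}^m\mid xu\in\cI\},$$
and write $A$ for $A_u$ when $u$ is the empty word. By Lemma~\ref{l:words},
\begin{equation}\label{e:triple}
(A_u,A_{b1w},\overline{A_v})\text{ is non-covering whenever }|u|=|b|\text{ and }v\le(u\vee b)0w.
\end{equation}

For any $p$, a chain $\Gamma$ in $\{0,\dots,p-1\}^m$ is \emph{$X$-good} if some $a\in X$ satisfies $x\le a\vee y$ for all $x,y\in\Gamma$. If $(X,Y,Z)$ is non-covering, then an $X$-good chain cannot meet both $Y$ and $\overline Z$.

\begin{lemma}\label{l:three}
If $(X,Y,Z)$ is a non-covering triple in $\{0,1\}^j$ with $j\ge1$, then $|X|+|Y|+|Z|\le2.18\cdot2^j/\sqrt j$. If $j\ge2$, this sum is also at most $W(j)+2^{j-1}$.
\end{lemma}
\begin{proof}
If $j=1$, or if no family has a non-empty member, the sum is at most $3$ and the bounds hold. Otherwise, let $x$ be a member of largest size $s\ge1$ in the three families, say $x\in X$. The cube splits into $2^{j-s}W(s)$ chains along which only the coordinates in $x$ vary. These chains are $X$-good, so the sum is at most $W(j)+2^j\omega_2(s)$. This gives the second bound.

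If $s\ge j/3$, it also gives the first, by Lemma~\ref{l:MR} and because $(1+\sqrt3)\sqrt{2/\pi}<2.18$. If $s<j/3$, then by the LYM inequality each family has at most
$$\binom js\le\frac{j+2}{2j+1}\binom j{s+1}\le\frac45W(j)$$
members, and the first bound again follows.
\end{proof}

Call $X\subseteq\{0,\dots,p-1\}^m$ \emph{dense} if $|X|\ge p^m/m^5$. The inequality between the numbers $\delta_s$ in the next proof is a simple form of one due to Bollob\'as and Thomason~\cite{BT}.

\begin{lemma}\label{l:good}
Fix $p$ and let $m$ be large. Given a bounded number of dense subsets of $\{0,\dots,p-1\}^m$, there is a partition of this poset into $W_p(m)$ chains, all but $O(p^m\log m/m)$ of which are good for each of the subsets.
\end{lemma}
\begin{proof}
Apply a uniformly random permutation of the coordinates to a symmetric chain partition. It suffices to bound the expected number of chains that are not $X$-good, for one dense set $X$.

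Put $J(a):=\{l\mid a_l=p-1\}$. Let $\mathcal D$ be the family of subsets of the sets $J(a)$ with $a\in X$, and let $\delta_s$ be the proportion of $s$-subsets of $[m]$ that lie in $\mathcal D$. Then $\delta_s$ is non-increasing in $s$. Let $r:=\lfloor m/(2p)\rfloor$. For a uniformly random word $a$, the set $J(a)$ is uniform given its size, and the probability that $|J(a)|<r$ is exponentially small. Hence $\delta_r\ge m^{-5}/2$.

For $1\le s\le r$, the union of $\lfloor r/s\rfloor$ independent random $s$-sets has size at most $r$ and is uniform given its size. It therefore lies in $\mathcal D$ with probability at least $\delta_r$, and when it does, so does each of the $s$-sets. Thus $\delta_s^{\lfloor r/s\rfloor}\ge\delta_r$, whence $1-\delta_s=O(s\log m/m)$. This last estimate is trivial for $s>r$.

A chain is $X$-good if its set of non-constant coordinates lies in $\mathcal D$. For a chain with $c$ elements, this is a uniformly random set of some size less than $c$. The lemma follows on summing over the chains, since their sizes add up to $p^m$.
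\end{proof}

\begin{lemma}\label{l:pgroups}
If $P$ is a transitive $p$-group of degree $n$ and $N\unlhd P$, then
$$\kappa_P(N)\le\frac n{\sqrt{2\pi\log n}}+O\!\left(\frac{n\log\log n}{\log n}\right)\qquad(n\to\infty),$$
where the implied constant does not depend on $p$.
\end{lemma}
\begin{proof}
Write $n=p^k$. Lemmas~\ref{l:words} and~\ref{l:MR} give $|\cI|\le\sum_{j<k}W_p(j)=O(p^{k-1}/\sqrt k)$ with an absolute constant. So $\kappa_P(N)\sqrt{\log n}/n=O((\log p)^{3/2}/p)$, which settles all large $p$. We may therefore fix $p$ and let $k$ be large.

Let $m$ be the least length at which $\cI$ has at least $p^k/k^4$ words; if there is none, we are done. Then $m\ge k-4\log k$, and the set $X$ of words of length $m$ in $\cI$ is dense. Take a chain partition for $X$ from Lemma~\ref{l:good}.

Fix a word $w$ and consider the words $x\,e\,w\in\cI$ with $|x|=m$. By Lemma~\ref{l:words}~(3), at most $p$ of them have $x$ on a given chain. By (2), at most one does if the chain is $X$-good. There are at most $p^{k-m-1}-1$ choices for $w$, and $|X|\le W_p(m)$. Therefore
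$$|\cI|\le\frac{p^k}{k^3}+p^{k-m-1}\left(W_p(m)+O\!\left(\frac{p^m\log m}m\right)\right)\le p^{k-1}\sqrt{\frac6{\pi(p^2-1)k}}+O\!\left(\frac{p^k\log k}k\right).$$
After multiplication by $\log p$, the main term is $c_pn/\sqrt{\log n}$, where
$$c_p:=\frac{(\log p)^{3/2}}p\sqrt{\frac6{\pi(p^2-1)}}.$$
Now $c_2=1/\sqrt{2\pi}$. Since $(\log x)^{3/2}/x<0.72$ for all $x\ge2$, we have $c_p<0.36<c_2$ for odd $p$.
\end{proof}

\section{Proof of Theorem~\ref{t:uniform}}

Given a prime $p$ and $m\ge1$, write $m=p^ku$ with $p\nmid u$. Let $\lambda$ be the largest prime power dividing $u$, with $\lambda=1$ if $u=1$, and put
$$\eps_p(m):=\min\{1/\lambda,\ \omega_p(k)\}.$$
For a group $N$, let $z_p(N)$ be $\log p$ times the number of central factors of order $p$ in a chief series of $N$, and let $z(N):=\sum_pz_p(N)$.

The next lemma refines~\cite[Lemma~3.1]{LSS}, in that only central factors are counted. The two estimates for modules in its proof are of the kind used in~\cite{BKR,LMM,T1}.

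\begin{lemma}\label{l:kernel}
Let $G$ be transitive, let $K$ be the kernel of its action on a system $\Delta$ of $m$ blocks, and let $N$ be the group induced by $K$ on a block. Then $\log|K:[K,G]|_p\le z_p(N)\,m\,\eps_p(m)$ for every prime $p$.
\end{lemma}
\begin{proof}
Let $R$ be the group induced on the block by its stabilizer, and let $1=N_0<\dots<N_s=N$ be part of a chief series of $R$. Let $K_i\unlhd G$ consist of the elements of $K$ that induce on every block an element of the corresponding copy of $N_i$. By~\eqref{e:sub}, we may treat each section $M:=K_i/K_{i-1}$ separately. It embeds in a product $U$ of $m$ copies of $V:=N_i/N_{i-1}$, which $G$ permutes as it permutes $\Delta$.

Suppose that $N$ does not centralize $V$. Then no chief factor of $N$ inside $V$ is central: this is clear if $V$ is non-abelian, and follows from Clifford's theorem otherwise. Hence $K$ has no central chief factor inside $M$, and $M=[M,K]$.

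So suppose that $N$ centralizes $V$, and that $|V|=p^d$. We must show that $\dim M/[M,G]\le dm\eps_p(m)$. If $\lambda$ is a power of a prime $q$ and $Q$ is a Sylow $q$-subgroup of $G$, then
$$\dim M/[M,Q]=\dim C_M(Q)\le\dim C_U(Q)\le dm/\lambda.$$

Now let $P$ be a Sylow $p$-subgroup of $G$. The module $U$ has a series of $P$-submodules whose factors are the permutation modules on the $P$-orbits in $\Delta$, each taken $d$ times. Let $L$ be a submodule of the permutation module on an orbit $O$ of length $p^j$, where $j\ge k$. Regard $L$ as a normal subgroup of $C_p\wr P^O$, and take for $B_j$ an orbit of the base group. Then all words in $\cL(L)$ have length $j$, so Lemma~\ref{l:words} gives $\dim L/[L,P]\le W_p(j)\le p^j\omega_p(k)$. Intersecting the series with $M$, we obtain $\dim M/[M,P]\le dm\omega_p(k)$.
\end{proof}

For $m\ge2$, put
$$\tau(m):=\frac{\sqrt3}{2\sqrt{\log m}},\qquad T(m):=m\tau(m),\qquad E(m):=m\max_p\eps_p(m).$$
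Let $F(m):=\log m$ for $m\le4$ and $F(m):=T(m)$ for $m\ge5$. Transitive groups of degree $m\le4$ satisfy $|G_\ab|\le m$. So $\log|G_\ab|\le F(m)$ in every degree $m$ for which Theorem~\ref{t:uniform} holds.

We shall use the following remark. If $\alpha>\beta>0$ and $r>1$, then the function $\alpha\tau(rm)-\beta\tau(m)$ of $m>1$ first increases and then decreases. Its minimum on an interval is therefore attained at an endpoint.

\begin{lemma}\label{l:numbers}
For $m\ge2$ we have $E(m)\le1.041F(m)$ and
\begin{enumerate}
\item $F(m)+2E(m)\le0.88\,T(4m)$;
\item $F(m)+m\max\{\eps_2(m),\eps_3(m)\log3\}\le0.88\,T(3m)$;
\item $0.88\,T(m)+E(m)\le T(2m)$, provided that $m\ge5$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cases $m\le4$ are immediate, with $E(2)=E(3)=1$ and $E(4)=2$. Let $m\ge5$. By Hanson's inequality and inspection of $\lambda\le8$, we have $\log u\le\lambda^2/3$ always, $\log u\le\lambda^2/4$ if $3\nmid u$, and
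\begin{equation}\label{e:odd}
\log u\le\lambda^2(\log3)/9\quad\text{if $u$ is odd}.
\end{equation}
Since $\log m=k\log p+\log u$, Lemma~\ref{l:MR} shows that $\eps_p(m)^2\log m$ is at most
$$\frac2\pi+\frac{\log3}9,\qquad\frac{3\log3}{4\pi}+\frac14,\qquad\frac{\log5}{12}+\frac13$$
for $p=2$, $p=3$ and $p\ge5$, respectively. Hence
$$\eps_2(m)\le1.041\tau(m),\qquad\eps_p(m)\le0.916\tau(m)\quad(p\text{ odd}).$$
This proves the first assertion. It also proves (1) and (3) for $m\ge2^{12}$, and (2) for $m\ge2^{10}$, because
$$3.082<3.52\sqrt{\tfrac{12}{14}},\qquad1.921<2\sqrt{\tfrac{12}{13}},\qquad1+0.916\log3<2.64\sqrt{\tfrac{10}{10+\log3}}.$$

For smaller $m$, note that $\eps_p(m)\le1/4$ except in the following cases:
\begin{itemize}
\item $p=2$, $u\in\{1,3\}$ and $k\le8$;
\item $p=3$, $u\in\{1,2\}$ and $k\le3$;
\item $p\ge5$ and $m=6$.
\end{itemize}
The values of $\omega_2(k)$ for $k=1,\dots,8$ are $\frac12,\frac38,\frac5{16},\frac{35}{128}$, each taken twice, and $\omega_3(1)=\omega_3(2)=\frac13$, $\omega_3(3)=\frac7{27}$. This gives the second row of the table below, where each entry bounds $E(m)/m$ between the previous column and its own. (The left endpoint is included only when it is $5$.) The last two rows are lower bounds at the given value of $m$.
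$$\begin{array}{c|cccccc}
m&5&16&48&192&768&4096\\\hline
E(m)/m&&3/8&1/3&5/16&35/128&1/4\\
\frac12(3.52\tau(4m)-\tau(m))&0.448&0.405&0.370&0.335&0.307&0.282\\
2\tau(2m)-0.88\tau(m)&0.450&0.393&0.352&0.314&0.286&0.260
\end{array}$$
By the remark on endpoints, (1) and (3) follow.

Similarly, $\max\{\eps_2(m),\eps_3(m)\log3\}$ is at most $0.5284$, $0.411$ and $0.3963$ on the intervals $[5,18]$, $(18,54]$ and $(54,1024]$. At $m=5,18,54,1024$, the function $2.64\tau(3m)-\tau(m)$ exceeds $0.588$, $0.5289$, $0.482$ and $0.397$. This gives (2).
\end{proof}

For $r\ge4$, put $\mu(r):=\frac r4\sqrt{3/(1+\log r)}$. Then $\mu(r)\ge1$, and $T(rm)\ge\mu(r)T(4m)$ for all $m\ge2$.

\begin{lemma}\label{l:central}
If $R$ is primitive of degree $r\ge4$ and $N\unlhd R$, then $z(N)\le2.95\mu(r)-0.95$.
\end{lemma}
\begin{proof}
For $r\ge32$ we have $2.95\mu(r)\ge3.3\log r$, and Lemma~\ref{l:Pyber} applies. Let $r<32$. The claimed bound is at least $\log r$, so we may assume that $N$ is non-abelian. If the socle of $R$ is non-abelian, then its index in $R$ is at most $r$, by the list of primitive groups in~\cite[Appendix~B]{DM}; hence $z(N)\le\log r$.

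Otherwise the socle $V$ is regular and elementary abelian, and is not centralized by $N$. By Clifford's theorem, $z(N)=z(N/V)$. If $r$ is prime or $r=4$, then $z(N/V)\le\log r$. The same holds for $r=8$, where $N/V$ is $C_7$, $C_7\rtimes C_3$ or $\mathrm{GL}_3(2)$. If $r=9$, then $N/V$ is $\mathrm{SL}_2(3)$, $\mathrm{GL}_2(3)$ or of order at most $16$, so $z(N)\le4$, while the claimed bound exceeds $4.6$. For $r=16,25,27$, Lemma~\ref{l:Pyber} gives $z(N)\le2.244\log r-1.528$, that is, at most $7.5$, $8.9$ and $9.2$. The claimed bounds exceed $8.1$, $12$ and $13$.
\end{proof}

We now prove that $\log|G_\ab|\le T(n)$, by induction on $n$. We may assume that $n\ge5$.

\smallskip\noindent\textsc{Case 1: $G$ has no block of size $2$.} We prove the stronger inequality
\begin{equation}\label{e:strong}
\log|G_\ab|\le0.88\,T(n).
\end{equation}
If $G$ is primitive, this follows from Lemma~\ref{l:AG}. Otherwise, take a system of $m$ minimal blocks of size $r\ge3$, and let $N$ be as in Lemma~\ref{l:kernel}. If $r=3$, then $N$ is trivial, $C_3$ or $S_3$, and~\eqref{e:strong} follows from~\eqref{e:sub} and Lemmas~\ref{l:kernel} and~\ref{l:numbers}~(2). If $r\ge4$, then Lemma~\ref{l:central} and the inequality $0.95E(m)\le F(m)$ give
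$$\log|G_\ab|\le F(m)+z(N)E(m)\le\mu(r)(F(m)+2E(m))\le0.88\mu(r)T(4m)\le0.88\,T(n).$$

\smallskip\noindent\textsc{Case 2: $G$ has a system $\Sigma$ of $m=n/2$ blocks of size $2$.} By Lemma~\ref{l:kernel},
$$\log|G_\ab|\le\log|(G^\Sigma)_\ab|+E(m).$$
If $m\le4$, this is at most $F(m)+E(m)\le T(2m)$. If $m\ge5$ and $G^\Sigma$ has no block of size $2$, we apply~\eqref{e:strong} to $G^\Sigma$ and use Lemma~\ref{l:numbers}~(3).

In the remaining case we change notation: $G$ has a system of $m=n/4\ge3$ blocks of size $4$, whose kernel $K$ is a subgroup of $D_8^m$, where $D_8$ is dihedral of order $8$. Put $\eta:=\kappa_G(K)/m$. By~\eqref{e:sub} and induction, it suffices to show that
\begin{equation}\label{e:eta}
\eta\le4\tau(4m)-\tau(m).
\end{equation}
Write $m=2^ku$ with $u$ odd, and define $\lambda$ as before.

Let $Q$ be a Sylow subgroup of $G$ for the prime dividing $\lambda$, with $Q=1$ if $\lambda=1$. Then $K=[K,Q]C_K(Q)$, so $K/[K,G]$ is an abelian quotient of $C_K(Q)$. The group $C_K(Q)$ acts faithfully on the union of a set of representatives for the $Q$-orbits of blocks, and there are at most $m/\lambda$ such orbits. Abelian sections of $D_8$ have order at most $4$, so~\eqref{e:orbits} gives
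$$\eta\le2/\lambda.$$

Next, a Sylow $2$-subgroup $P$ of $G$ contains $K$ and has orbits of lengths $2^{j+2}$ with $j\ge k$. Apply~\eqref{e:orbits} to $K\unlhd P$. Each group $N_i$ has orbits of length at most $4$, so we may choose the block $B_j$ of size $4$ to be stabilized by $N_i$. Then $\cI$ consists of words of lengths $j$ and $j+1$, and by~\eqref{e:triple} it is counted by a non-covering triple $(A,A_1,\overline{A_0})$ in $\{0,1\}^j$. Lemma~\ref{l:three} yields
$$\eta\le2.18/\sqrt k\quad\text{if }k\ge1,\qquad m\eta\le W(k)+2^{k-1}\quad\text{if }u=1.$$

If $m\ge2^{12}$, these bounds and~\eqref{e:odd} give $\eta^2\log m\le2.18^2+4(\log3)/9$. So $\eta\le2.7\tau(m)$, and~\eqref{e:eta} holds because $3.7<4\sqrt{12/14}$. If $m<2^{12}$ and $u>1$, then $\eta\le2/3$, and the right-hand side of~\eqref{e:eta} exceeds $0.67$ at both $m=3$ and $m=2^{12}$.

Finally, let $m=2^k$. If $k\ge7$, then $\eta\le2.518\tau(m)$, and $3.518<4\sqrt{7/9}$. For $k=2,\dots,6$, the number $m\eta$ is at most $4,7,14,26,52$, while $T(4m)-T(m)$ exceeds $4,8,15,29,55$. This proves~\eqref{e:eta}, and with it Theorem~\ref{t:uniform}.\qed

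\section{Proof of Theorem~\ref{t:asymptotic}}

Take a maximal chain of block systems $\Delta_0,\dots,\Delta_l$ for $G$, with $m_i:=|\Delta_i|$ and $1=m_0<\dots<m_l=n$. Let $R_i$ be the corresponding primitive component, of degree $r_i:=m_{i+1}/m_i$. For a prime $q$, we have $m_i/(m_i)_q\le\min\{m_i,n/n_q\}$, and hence
$$\Sigma_q:=\sum_{i<l}\frac{m_i}{(m_i)_q}\log r_i\le\int_0^{\log n}\min\{2^t,n/n_q\}\,dt\le\frac n{n_q}(\log n_q+2).$$
Let $q^*\ne q$ be another prime, and let $Q$ be a Sylow $q$-subgroup of $G$. We claim that
\begin{equation}\label{e:reduce}
\max\{\log|G_\ab|,\ d(G)\}\le10\Sigma_q+\min\{\log|Q_\ab|,\ 10\Sigma_{q^*}\}.
\end{equation}

Apply Lemma~\ref{l:kernel} to each group $G^{\Delta_{i+1}}$ with the block system $\Delta_i$. By~\eqref{e:sub} and Lemma~\ref{l:Pyber}, the $q'$-part of $|G_\ab|$ has logarithm at most $4\Sigma_q$. For the same reason, its $q$-part has logarithm at most $4\Sigma_{q^*}$. The $q$-part also divides $|Q_\ab|$. This proves the claim for $G_\ab$.

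For $d(G)$, consider the normal series of $G$ whose factors are the sections $M$ in the proof of Lemma~\ref{l:kernel}. Suppose that $M$ is not a $q$-group and comes from a chief factor of $R_i$ of composition length $c$. Then $M$ is generated by the $Q$-conjugates of at most $2cm_i/(m_i)_q$ elements. Indeed, if $M$ is abelian, then by Maschke's theorem it is a quotient of the $Q$-module $U$, which is generated by one summand for each $Q$-orbit on $\Delta_i$. Otherwise $M$ is a direct product of non-abelian simple groups, at most $c$ of which project non-trivially to any given block. We then take two generators for one simple factor in each $Q$-orbit.

By Lemma~\ref{l:Pyber}, at most $10\Sigma_q$ elements are chosen in all. Their lifts together with $Q$ generate $G$, and $d(Q)\le\log|Q_\ab|$. Alternatively, we may use $q^*$ for the factors that are $q$-groups. Working down the series, the lifts of all the chosen elements then generate $G$: a subgroup covering the quotient above $M$ acts as $G$ does on $M$ if $M$ is abelian, and on its set of simple factors otherwise. This proves~\eqref{e:reduce}.

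Now choose $q$ with $n_q$ as large as possible, and then $q^*$ with $\lambda:=n_{q^*}$ as large as possible. Hanson's inequality gives $n\le3^{n_q}$ and $n/n_q\le3^\lambda$. In particular, $\Sigma_q=O(n\log\log n/\log n)$.

If $\lambda\ge100\sqrt{\log n}\log\log n$, then $10\Sigma_{q^*}\le n/(4\sqrt{\log n})$ for large $n$, and we are done. Otherwise
$$\log n_q=\log n-O(\sqrt{\log n}\log\log n).$$
All orbits of $Q$ have length at least $n_q$, so~\eqref{e:orbits} and Lemma~\ref{l:pgroups} give
$$\log|Q_\ab|\le\frac n{\sqrt{2\pi\log n_q}}+O\!\left(\frac{n\log\log n}{\log n}\right)=\frac n{\sqrt{2\pi\log n}}+O\!\left(\frac{n\log\log n}{\log n}\right).$$
The theorem follows from~\eqref{e:reduce}.\qed

\section{Proof of Theorem~\ref{t:exact}}

We first reduce to $2$-groups.

\begin{lemma}\label{l:Sylow}
If $G$ is transitive of degree $p^k$ and $P$ is a Sylow $p$-subgroup, then $|G_\ab|\le|P_\ab|$.
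\end{lemma}
\begin{proof}
By the Frattini argument, $G=G'\mathbf N_G(P)$. Write $\mathbf N_G(P)=P\rtimes H$. Since $P$ is transitive, its centralizer is semiregular, and hence is a $p$-group. So the $p'$-group $H$ acts faithfully on $P$, and therefore on $V:=[P/\Phi(P),H]$. By Lemma~\ref{l:AG}, $|H_\ab|\le|V|\le|P'[P,H]:P'|$. Thus $|G_\ab|\le|H_\ab|\,|P:P'[P,H]|\le|P_\ab|$.
\end{proof}

In a symmetric chain partition of $\{0,1\}^j$ with $j\ge2$, the shortest chains have one element if $j$ is even and two if $j$ is odd. Comparing consecutive binomial coefficients shows that there are at least $W(j)/j$ of them.

\begin{lemma}\label{l:loss}
Let $B\subseteq\{0,1\}^j$ be an antichain, with $j\ge4$, and let $i\ne l$ be coordinates. Suppose that there are no $b,b'\in B$ with $b_l=1$, $b'_l=0$ and $b'\subseteq b\cup\{i\}$. Then $|B|\le W(j)-W(j-2)/j$.
\end{lemma}
\begin{proof}
Take a symmetric chain partition in the other $j-2$ coordinates. If $\Gamma$ is a chain with $c$ elements, then $B$ has at most $\min\{4,c\}$ points in $\{0,1\}^2\times\Gamma$, since no two of them have the same projection to either factor. On the other hand, $\{0,1\}^2\times\Gamma$ splits into $\min\{3,c\}+1$ symmetric chains, and these numbers add up to $W(j)$. Each shortest chain therefore accounts for a loss of one.
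\end{proof}

Let $P$ be a transitive $2$-group of degree $2^k$, with $k$ large, and take $N=P$ in Section~3. Suppose, for a contradiction, that $|\cI|>f(k)$. Let $m$ be the least length at which $\cI$ has at least $2^k/k^4$ words, and put $t:=k-m$ and $W:=W(m)$. Then $t\le4\log k$, the family $A$ is dense, and $f(k)\sim2^{t-1}W$. At most $2^k/k^3$ words of $\cI$ are shorter than $m$, and the others are counted by the antichains $A_u$ with $|u|<t$.

All the $o(1)$ terms below are uniform. Since $2^m\log m/m=o(W)$, Lemma~\ref{l:good} shows that
\begin{equation}\label{e:pair}
|Y|+|Z|\le(1+o(1))W\quad\text{whenever $(X,Y,Z)$ is non-covering and $X$ is dense.}
\end{equation}

\smallskip\noindent\textsc{Step 1: $t\le3$.} By~\eqref{e:triple} and~\eqref{e:pair}, $|A_{0v}|+|A_{1v}|\le(1+o(1))W$ for each of the $2^{t-1}-1$ words $v$ of length at most $t-2$.

Let $|w|\le t-3$ and $\alpha,\beta,\gamma\in\{0,1\}$. By~\eqref{e:triple}, the triple $(A_{\alpha w},A_{\beta w1},\overline{A_{\gamma w0}})$ is non-covering unless $(\alpha,\beta,\gamma)=(0,0,1)$. Use Lemma~\ref{l:good} to choose a chain partition for the dense families among $A$, $A_{0w}$ and $A_{1w}$. A family that is not dense meets only $o(W)$ chains. So, apart from $o(W)$ chains,
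\begin{equation}\label{e:pattern}
\text{a chain meeting $A_{\alpha w}$, $A_{\beta w1}$ and $A_{\gamma w0}$ has }(\alpha,\beta,\gamma)=(0,0,1).
\end{equation}

Suppose that $t\ge4$ and $|w|=t-4$. Choose the partition so that~\eqref{e:pattern} holds for both $w$ and $w0$. Consider a non-exceptional $A$-good chain that meets $A_{0v}\cup A_{1v}$ for all five words $v\in\{w,w0,w1,w00,w01\}$. It must meet both $A_{1w0}$ and $A_{0w0}$, which is impossible. Hence the ten families indexed by these five words have total size at most $(4+o(1))W$. These sets of five words are disjoint for the $2^{t-4}$ choices of $w$. Thus $|\cI|\le(7/8+o(1))2^{t-1}W$, a contradiction.

\smallskip\noindent\textsc{Step 2: main and minor families.} We single out $2^{t-1}$ \emph{main} families, each of size $(1-o(1))W$. The complement $\overline X$ of a main family $X$ is also called main.

If $t=1$, the main family is $A$. If $t=2$, the triple $(A,A_1,\overline{A_0})$ has total size at least $(2-o(1))W$. By~\eqref{e:pair}, its three members cannot all be dense. We call the non-dense one \emph{minor} and the other two main.

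If $t=3$, then $|\cI|\ge(4-o(1))W$, and~\eqref{e:pattern} with $w$ empty shows that $A,A_0,A_{01},A_{10}$ all have size $(1-o(1))W$. These are the main families, and the minor ones are $A_1$, $A_{11}$ and $\overline{A_{00}}$. By~\eqref{e:triple}, the following triples are non-covering:
\begin{equation}\label{e:list}
(A,A_1,\overline{A_0}),\qquad(A_0,A_{11},\overline{A_{10}}),\qquad(A_0,A_{01},\overline{A_{00}}),\qquad(A,A_{10},\overline{A_{00}}).
\end{equation}

In all cases, each minor family forms a non-covering triple with two main families, so by~\eqref{e:pair} it is not dense. Only $O(2^k/k^3)$ words of $\cI$ are therefore not counted by the main families. Since $2^{t-1}W\le4W(k-3)\le f(k)<|\cI|$, we conclude that
\begin{equation}\label{e:full}
\text{every main family has size }W-o(W/m).
\end{equation}

\smallskip\noindent\textsc{Step 3: the remaining words.} Suppose that $\cI$ contains a word $a$ of length $l-1<m$ with $a_i=1$ for some $i$. By Lemma~\ref{l:words}~(2), the hypothesis of Lemma~\ref{l:loss} holds for $B=A$, contrary to~\eqref{e:full}. So the words of $\cI$ shorter than $m$ are zero words, and there are at most $m$ of them.

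Next, let $X$ be minor and let $(X,Y,Z)$ be non-covering, with $Y$ and $Z$ main. Suppose that a member of $X$ contains some $i$. Apply Lemma~\ref{l:loss}, with $l=m+1$, to
$$B:=\{y1\mid y\in Y\}\cup\{z0\mid z\in\overline Z\}.$$
It gives $|Y|+|Z|\le2W-W(m-1)/(m+1)$, again contrary to~\eqref{e:full}. Hence each minor family is empty or equal to $\{\varnothing\}$.

\smallskip\noindent\textsc{Step 4: the count.} Write $Y\prec Z$ if no member of $Z$ is contained in a member of $Y$. On a chain meeting both families, the member of $Y$ then lies strictly below that of $Z$. If $(\{\varnothing\},Y,Z)$ is non-covering, then $Y\prec\overline Z$. Fix a symmetric chain partition. By~\eqref{e:full}, one of its shortest chains meets all the main families and their complements.

If $m$ is even, this chain is a single point, so all minor families are empty. If $m$ is odd, it has two points, so there are no main families with $X\prec Y\prec Z$. When $t=3$, the triples~\eqref{e:list} give
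\begin{align*}
A_1\ne\varnothing&\ \Longrightarrow\ A\prec A_0,\\
A_{11}\ne\varnothing&\ \Longrightarrow\ A_0\prec A_{10},\\
A_{00}\ne\varnothing&\ \Longrightarrow\ A_0\prec\overline{A_{01}}\ \text{ and }\ A_{10}\prec\overline A.
\end{align*}
Any two of these lines produce such a sequence. Thus, for odd $m$ and every $t\le3$, at most one minor family is non-empty. Altogether,
$$|\cI|\le2^{t-1}W(m)+2\lceil m/2\rceil.$$
The right-hand side equals $f(k)$ if $t=3$, or if $t=2$ and $k$ is even. In the other cases $2^{t-1}W(m)\le4(1-1/k)W(k-3)$, so it is smaller than $f(k)$. This contradiction, together with Lemmas~\ref{l:Sylow} and~\ref{l:example}, completes the proof.\qed

\end{document}
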